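# A short proof of Poltoratski's maximal estimate for the non-linear Fourier transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poltoratski proved a weak-type maximal fluctuation estimate for the non-linear Fourier transform of an $L^2$ potential with bounded dyadic $L^1$ masses. His estimate holds on certain regular subsets of the line. We give a short elementary proof of a stronger estimate, valid on the whole line. The main step is the lacunary weak-type inequality for $\log|a|$ with an arbitrary $L^2$ potential, which his paper lists as open. It follows from two differential inequalities, the non-linear Plancherel identity and the Hardy–Littlewood maximal theorem.

## 1. Introduction

Let $f\in L^2(\mathbb R_+)$, and write $F^\#(z)=\overline{F(\bar z)}$. The scattering coefficients $a(t,z)$ and $b(t,z)$ are the entire functions of $z$ defined by

$$
G=\begin{pmatrix}a&b\\ b^\#&a^\#\end{pmatrix},\qquad
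\partial_tG=\begin{pmatrix}0&f(t)e^{2itz}\\ \overline{f(t)}e^{-2itz}&0\end{pmatrix}G,\qquad G(0,z)=I. \tag{1}
$$

Since $\det G=1$, we have $|a|^2-|b|^2=1$ on $\mathbb R$. Put

$$
u(t,z)=\log|a(t,z)|,\qquad r_t(z)=\frac{b(t,z)}{a(t,z)},\qquad M=\sup_{n\ge0}\int_{2^n}^{2^{n+1}}|f|.
$$

The function $r_t$ is the non-linear Fourier transform of $f\mathbf 1_{(0,t)}$. It maps $\mathbb R$ into the unit disc.

For real $f$, equation (1) is a form of the Dirac system (see Section 6). Let $w$ and $\tilde w$ be the densities of the absolutely continuous parts of its Neumann and Dirichlet spectral measures. Set

$$
A(x)=\log\left(\frac12\sqrt{\frac1{w(x)}+\frac1{\tilde w(x)}+2}\right),\qquad M'=\max\Big(M,\int_0^1|f|\Big).
$$

**Theorem P** (Poltoratski [P1, Theorem 1]). *There are absolute constants $K,N$ such that for every real $f\in L^2(\mathbb R_+)$ with $M<\infty$, and all $\eta_0\in(0,\frac12]$, $\lambda>0$, $T\ge1$,*

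$$
\Big|\Big\{x\in\mathcal R(T,\eta_0,\lambda):\ \sup_{t\ge T}|u(t,x)-A(x)|>\lambda\Big\}\Big|
\le \frac{K(M'+1)}{(\eta_0\min(\lambda,1))^{N}}\,\frac{\|f\|^2_{L^2(T/32,\infty)}}{\lambda}.
$$

The *regular set* $\mathcal R(T,\eta_0,\lambda)$ is a subset of $\{\min(w,\tilde w)\ge\eta_0\}$ defined by bounds on three maximal functions of the spectral data. We will not need its definition, because we prove the estimate on all of $\mathbb R$.

### What is new

In the following results $f$ may be complex-valued.

**Theorem 1.** *Let $f\in L^2(\mathbb R_+)$. Suppose that $\Lambda\subset(0,\infty)$ has at most $m\ge1$ points in each interval $[2^n,2^{n+1})$, $n\in\mathbb Z$. Then for all $\lambda>0$,*

$$
\Big|\Big\{x\in\mathbb R:\ \sup_{t\in\Lambda}u(t,x)>\lambda\Big\}\Big|\le \frac{81\,m}{\lambda}\,\|f\|_2^2 .
$$

Let

$$
d(\zeta,\zeta')=\operatorname{artanh}\left|\frac{\zeta-\zeta'}{1-\zeta\overline{\zeta'}}\right|
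$$

be the hyperbolic distance in the unit disc. Its length element is $|d\zeta|/(1-|\zeta|^2)$. Let $r_\infty$ be the limit of $r_t$ in $L^2(\mathbb R)$, whose existence is recalled in Section 2.

**Theorem 2.** *There is an absolute constant $K$ such that for every $f\in L^2(\mathbb R_+)$ with $M<\infty$, and all $\lambda>0$, $T\ge1$,*

$$
\Big|\Big\{x\in\mathbb R:\ \sup_{t\ge T}d\big(r_t(x),r_\infty(x)\big)>\lambda\Big\}\Big|
\le K\Big(1+\frac M\lambda\Big)\frac{\|f\|^2_{L^2(T,\infty)}}{\min(\lambda,\lambda^2)} .
$$

For real $f$ we have $|u(t,\cdot)-A|\le d(r_t,r_\infty)$ almost everywhere (Section 6). So Theorem 2 gives Theorem P with $N=2$, with $\mathbb R$ in place of the regular set, and without the factor $\eta_0^{-N}$. It also controls the transform $r_t$ itself, whereas Theorem P controls only its modulus.

**Corollary 3.** *Let $f\in L^2(\mathbb R_+)$. Then $r_t\to r_\infty$ almost everywhere as $t\to\infty$ along any unbounded set $\Lambda$ as in Theorem 1. If $M<\infty$, the same holds as $t\to\infty$ through all real values.*

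### Earlier work

To my knowledge, the only previous proof of Theorem P is the one in [P1]. It first establishes quantitative universality for de Branges reproducing kernels. It then approximates the Hermite–Biehler functions near their zeros, pairs the Neumann and Dirichlet zeros, and proves a two-endpoint lower bound for the scattering coefficients of a time interval. Zeros very close to the real line require a separate argument. The lacunary inequality for general $f\in L^2$ is stated as open in [P1, Section 7].

Mnatsakanyan [Mn] proved a lacunary weak-type bound under an additional $L^1$ hypothesis on the potential. He used a reproducing kernel estimate that he interprets as a non-linear bound for Fejér means. Alexis, Mnatsakanyan and Thiele [AMT] proved a lacunary convergence result in the $SU(2)$ setting, under additional hypotheses on the scattering data.

Almost everywhere convergence for $f\in L^p$, $1\le p<2$, follows from the work of Christ and Kiselev [CK]. Muscalu, Tao and Thiele [MTT] treated a Cantor group model for $p=2$. Denisov [D2] showed that $a$ and $b$ separately can diverge everywhere when $p=2$. For the convergence problem with general $f\in L^2$ and unrestricted $t$, see [P2] and the accounts of its status in [BN, P1]. We do not settle that problem here.

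### The method

We follow the plan of Kolmogorov's proof for lacunary partial sums of Fourier series [K], and compare the value at time $t$ with an average over times.

The average is bounded by a Poisson integral in two steps. Lemma 4 moves the spectral parameter a distance of order $1/t$ off the real line, in the spirit of Máté, Nevai and Totik [MNT]. Lemma 5 bounds the average there using the Christoffel–Darboux identity. A related monotonicity underlies the entropy method of Bessonov and Denisov [BD]. To pass from lacunary times to all times we use a grid of small $L^1$ masses, as in [P1].

No kernel asymptotics, analysis of zeros or lemmas of [P1] are used. The outside inputs are basic facts on Poisson integrals and the Hardy–Littlewood maximal function [G, Chapter I]. In Section 6 we also use the textbook description of spectral measures by the Weyl function, solely to express the limit in terms of $w$ and $\tilde w$.

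## 2. Standard facts

The facts in this section are classical [D1, MTT, TT]. We include their proofs for completeness. Throughout, $z=x+iy$.

### The Krein system

Put $p=e^{2itz}b^\#$. By (1), both $(a,p)$ and $(b,e^{2itz}a^\#)$ solve

$$
\partial_tX_1=fX_2,\qquad \partial_tX_2=2izX_2+\bar fX_1. \tag{2}
$$

For $y\ge-1$ this gives $\partial_t|X|^2\le(2|f|+4)|X|^2$. Hence $a,b,p$ are bounded in $\{y\ge-1\}$, locally uniformly in $t$. By Cauchy's estimate, $\partial_za$ is bounded in $\{y\ge0\}$.

Let $Q=|a|^2-|p|^2$. From (2) we obtain the Christoffel–Darboux identity

$$
\partial_tQ=4y|p|^2,\qquad Q(0,z)=1. \tag{3}
$$

So for $y\ge0$ the function $Q$ is non-decreasing in $t$, and $1\le Q\le|a|^2$. In particular, $u(t,\cdot)$ is non-negative, bounded and harmonic in the closed upper half-plane. It is therefore the Poisson integral of its boundary values.

### Plancherel's identity

For all $t\ge 0$,

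$$
\int_{\mathbb R}u(t,x)\,dx=\frac\pi2\int_0^t|f|^2 . \tag{4}
$$

Indeed, by the Poisson formula and monotone convergence, the left side equals $\lim_{y\to\infty}\pi y\,u(t,iy)$. At $z=iy$, equation (2) reads

$$
p(\tau)=\int_0^\tau e^{-2y(\tau-\sigma)}\overline{f(\sigma)}\,a(\sigma)\,d\sigma,\qquad a(\tau)=1+\int_0^\tau fp .
$$

Since $a$ is bounded, Young's inequality gives $\|p\|_{L^2(0,t)}=O(1/y)$. Thus $a\to1$ uniformly on $[0,t]$, and then $2yp\to\bar f$ in $L^2(0,t)$. It follows that $2y(a(t,iy)-1)\to\int_0^t|f|^2$, which proves (4).

### Hyperbolic distance

For the rest of this section the spectral parameter is real. For $s\le t$, the matrix $G(t)G(s)^{-1}$ is the solution of (1) at time $t$ for the potential $f\mathbf 1_{(s,\infty)}$. Its first row is

$$
a_{s,t}=a(t)\overline{a(s)}-b(t)\overline{b(s)},\qquad b_{s,t}=b(t)a(s)-a(t)b(s).
$$

Hence $|b_{s,t}/a_{s,t}|=\tanh d(r_s,r_t)$. Write $\psi=\log\cosh$. Since $|a_{s,t}|^2-|b_{s,t}|^2=1$,

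$$
\log|a_{s,t}|=\psi\big(d(r_s,r_t)\big),\qquad u(t,\cdot)=\psi\big(d(0,r_t)\big). \tag{5}
$$

Applying (4) to $f\mathbf 1_{(s,\infty)}$ gives

$$
\int_{\mathbb R}\log|a_{s,t}|\,dx=\frac\pi2\int_s^t|f|^2. \tag{6}
$$

We have $\psi(\alpha+\beta)\le2\psi(\alpha)+2\psi(\beta)$, because

$$
\cosh(\alpha+\beta)\le\cosh(\alpha+\beta)\cosh(\alpha-\beta)=\cosh^2\alpha\,\cosh^2\beta-\sinh^2\alpha\,\sinh^2\beta .
$$

So (5) and the triangle inequality for $d$ give

$$
u(s,x)\le2u(t,x)+2\log|a_{s,t}(x)|,\qquad s\le t. \tag{7}
$$

By (1), $\partial_tr_t=fe^{2itx}/a^2$, so $|\partial_tr_t|=|f|(1-|r_t|^2)$. Thus $r_t$ moves with hyperbolic speed $|f(t)|$, and

$$
d(r_s,r_t)\le\int_s^t|f| . \tag{8}
$$

### The $L^2$ limit

We have

$$
|r_t-r_s|^2\le4\tanh^2d(r_s,r_t)=4\big(1-|a_{s,t}|^{-2}\big)\le8\log|a_{s,t}|.
$$

By (6), $r_t$ therefore converges in $L^2(\mathbb R)$ to a limit $r_\infty$. Fix a sequence $R_k\to\infty$ such that $r_{R_k}\to r_\infty$ almost everywhere. Since $u(t,\cdot)=-\frac12\log(1-|r_t|^2)$, Fatou's lemma and (4) show that $|r_\infty|<1$ almost everywhere.

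## 3. Two differential inequalities

The first inequality is in the height $y$, and the second is in time.

**Lemma 4.** *For $t\ge0$, $x\in\mathbb R$ and $y\ge0$,*

$$
u(t,x)\le e^{2ty}\,u(t,x+iy).
$$

*Proof.* Fix $t$ and omit it from the arguments. For each constant $\omega$ with $|\omega|=1$, the function $(1+\omega bp)/a^2$ is bounded and analytic in the closed upper half-plane. On $\mathbb R$ its modulus is at most $(1+|b|^2)/|a|^2=1$. By the maximum principle, its modulus is at most $1$ for all $y\ge0$. Maximizing over $\omega$ gives

$$
|a(x+iy)|^2\ge1+e^{-2ty}\,|b(x+iy)\,b(x-iy)| .
$$

The product $b(x+iy)b(x-iy)$ is smooth and even in $y$, so it equals $b(x)^2+O(y^2)$. Therefore, for fixed $x$,

$$
|a(x+iy)|^2\ge|a(x)|^2-2ty\,|b(x)|^2+O(y^2)\qquad(y\downarrow0).
$$

It follows that on the real line

$$
\partial_yu\ \ge\ -t\,\frac{|b|^2}{|a|^2}\ =\ -t\,(1-e^{-2u})\ \ge\ -2tu .
$$

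The function $\partial_yu+2tu=-\operatorname{Im}(a'/a)+2tu$ is bounded and harmonic in the closed upper half-plane. It is non-negative on $\mathbb R$, and hence for all $y\ge0$. This says that $e^{2ty}u(x+iy)$ is non-decreasing in $y\ge 0$. ∎

**Lemma 5.** *For $0\le s\le t\le R$ and $z=x+iy$ with $y>0$,*

$$
\int_s^tu(\tau,z)\,d\tau\le\Big(t-s+\frac1{4y}\Big)\,u(R,z).
$$

*Proof.* By (3) and the inequality $\xi-1\ge\log\xi$,

$$
\partial_\tau\log Q=4y\Big(\frac{|a|^2}{Q}-1\Big)\ge4y\,(2u-\log Q).
$$

That is,

$$
2u\le\log Q+\frac1{4y}\,\partial_\tau\log Q .
$$

Integrate over $[s,t]$, and use $0\le\log Q(\tau,z)\le\log Q(R,z)\le2u(R,z)$ for $\tau\le R$. ∎

## 4. Proof of Theorem 1

Let $\mathcal M$ be the Hardy–Littlewood maximal operator. For $0\le g\in L^1(\mathbb R)$, the Poisson integral of $g$ at $x+iy$ is at most $\mathcal Mg(x)$, and $|\{\mathcal Mg>\lambda\}|\le2\|g\|_1/\lambda$.

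Fix $R>0$ and let $0<t\le R/2$. By (7), $u(t,x)\le2u(\tau,x)+2\log|a_{t,\tau}(x)|$ for every $\tau\ge t$. Averaging over $\tau\in[t,2t]$ gives

$$
u(t,x)\le\frac2t\int_t^{2t}u(\tau,x)\,d\tau+h_t(x),\qquad
h_t(x):=\frac2t\int_t^{2t}\log|a_{t,\tau}(x)|\,d\tau .
$$

To bound the first term, apply Lemma 4 and then Lemma 5, both with $y=1/(4t)$:

$$
\frac2t\int_t^{2t}u(\tau,x)\,d\tau
\le\frac{2e}t\int_t^{2t}u(\tau,x+iy)\,d\tau
\le4e\,u(R,x+iy)
\le4e\,\mathcal M[u(R,\cdot)](x).
$$

Since $h_t\ge0$, we conclude that

$$
\sup_{t\in\Lambda,\ t\le R/2}u(t,x)\le4e\,\mathcal M[u(R,\cdot)](x)+\sum_{t\in\Lambda}h_t(x). \tag{9}
$$

By (4) and (6),

$$
\|u(R,\cdot)\|_1\le\frac\pi2\|f\|_2^2,\qquad \|h_t\|_1\le\pi\int_t^{2t}|f|^2 .
$$

Each point of $\mathbb R_+$ lies in at most $2m$ of the intervals $(t,2t)$, $t\in\Lambda$. Hence $\sum_{t\in\Lambda}\|h_t\|_1\le2\pi m\|f\|_2^2$.

If the left side of (9) exceeds $\lambda$, then one of the two terms on the right exceeds $\lambda/2$. By the maximal theorem and Chebyshev's inequality, this happens on a set of measure at most

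$$
(8e\pi+4\pi m)\frac{\|f\|_2^2}{\lambda}\le\frac{81\,m}\lambda\|f\|_2^2 .
$$

Letting $R\to\infty$ completes the proof. ∎

## 5. Proofs of Theorem 2 and Corollary 3

Apply Theorem 1 to the potential $f\mathbf 1_{(T,\infty)}$ at the level $\psi(\alpha)$, where $\alpha>0$. By (5), we get

$$
\Big|\Big\{x:\ \sup_{t\in\Lambda,\ t\ge T}d\big(r_T(x),r_t(x)\big)>\alpha\Big\}\Big|
\le\frac{81\,m}{\psi(\alpha)}\,\|f\|^2_{L^2(T,\infty)} . \tag{10}
$$

*Proof of Theorem 2.* Take $\alpha=\lambda/4$ and $m=1+\lfloor M/\alpha\rfloor$. Divide each interval $[2^n,2^{n+1})$, $n\ge0$, into at most $m$ half-open intervals, on each of which $\int|f|\le\alpha$. Let $\Lambda$ be the set of their left endpoints, and let $B$ be the set on the left of (10).

Let $x\notin B$ and $t\ge T$. Let $s$ be the largest point of $\Lambda\cup\{T\}$ that does not exceed $t$. Then $s\ge T$ and $\int_s^t|f|\le\alpha$. By (8), at the point $x$,

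$$
d(r_T,r_t)\le d(r_T,r_s)+d(r_s,r_t)\le2\alpha .
$$

Taking $t=R_k\to\infty$ gives $d(r_T,r_\infty)\le2\alpha$ for almost every $x\notin B$. Hence

$$
\sup_{t\ge T}d(r_t,r_\infty)\le4\alpha=\lambda\qquad\text{for almost every }x\notin B.
$$

Finally, $m\le4(1+M/\lambda)$, and $\psi(\lambda/4)\ge c\min(\lambda,\lambda^2)$ with an absolute constant $c>0$. So (10) gives the required bound for $|B|$. ∎

*Proof of Corollary 3.* The set where $\limsup d(r_s,r_t)>2\alpha$, as $s,t\to\infty$ in $\Lambda$, is contained in the set in (10) for every $T$. It is therefore null for each $\alpha>0$. So $r_t$ converges almost everywhere along $\Lambda$, necessarily to its $L^2$ limit. The second assertion follows by letting $T\to\infty$ in Theorem 2. ∎

## 6. Deduction of Theorem P

It remains to translate Theorem 2 into the notation of [P1]. Let $f$ be real. The Neumann and Dirichlet Hermite–Biehler functions $E$ and $\tilde E$ of the Dirac system both solve

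$$
\partial_tE=-izE+fE^\#,
$$

with $E(0,z)=1$ and $\tilde E(0,z)=-i$. The scattering coefficients are defined in [P1] by

$$
a=\tfrac12e^{itz}(E+i\tilde E),\qquad b=\tfrac12e^{itz}(E-i\tilde E).
$$

Then $a(0,z)=1$ and $b(0,z)=0$, and differentiation gives $\partial_ta=fe^{2itz}b^\#$ and $\partial_tb=fe^{2itz}a^\#$. So these are the coefficients in (1), and $i\tilde E/E=(1-r_t)/(1+r_t)$.

We use the standard description of the Neumann and Dirichlet spectral measures $\mu$ and $\tilde\mu$ from Weyl theory [D1, R]:

> For $y>0$, the limit $W(z)=\lim_{t\to\infty}i\tilde E(t,z)/E(t,z)$ exists and is analytic with positive real part. The measures $\mu$ and $\tilde\mu$ are the measures on $\mathbb R$ in the Poisson–Herglotz representations of $\operatorname{Re}W$ and $\operatorname{Re}(1/W)$, respectively.

This holds for every locally integrable potential and asserts no convergence on the real line. In this normalization, $f=0$ gives $W=1$ and $d\mu=d\tilde\mu=dx$.

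Each $r_t$ is bounded and analytic in the upper half-plane, so it is the Poisson integral of its boundary values. Since $r_t\to r_\infty$ in $L^2(\mathbb R)$, for $y>0$ the values $r_t(z)$ converge to the Poisson integral $r_\infty(z)$ of $r_\infty$. Thus $W=(1-r_\infty)/(1+r_\infty)$. Fatou's theorem on boundary values of Poisson integrals now gives, almost everywhere on $\mathbb R$,

$$
w=\frac{1-|r_\infty|^2}{|1+r_\infty|^2},\qquad \tilde w=\frac{1-|r_\infty|^2}{|1-r_\infty|^2}.
$$

Consequently

$$
e^{2A}=\frac14\Big(\frac1w+\frac1{\tilde w}+2\Big)=\frac1{1-|r_\infty|^2},
\qquad\text{that is,}\qquad A=\psi\big(d(0,r_\infty)\big).
$$

The function $\psi$ is $1$-Lipschitz. By (5), for almost every $x$ and all $t$,

$$
|u(t,x)-A(x)|\le d\big(r_t(x),r_\infty(x)\big).
$$

Since $1+M/\lambda\le(M+1)/\min(\lambda,1)$, Theorem 2 yields

$$
\Big|\Big\{x\in\mathbb R:\ \sup_{t\ge T}|u(t,x)-A(x)|>\lambda\Big\}\Big|
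\le\frac{K(M+1)}{\min(\lambda,1)^2}\,\frac{\|f\|^2_{L^2(T,\infty)}}{\lambda}.
$$

As $\mathcal R(T,\eta_0,\lambda)\subset\mathbb R$, $M\le M'$, $\eta_0<1$ and $(T,\infty)\subset(T/32,\infty)$, this proves Theorem P with $N=2$. ∎
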